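# Secret Sharing with Identification of Rushing Cheaters and Optimal Share Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem of identifying forged shares in $(k,n)$ threshold secret sharing is considered, with error probability $2^{-\kappa}$ and up to $t<k/2$ unbounded, rushing cheaters. Known schemes for this setting add $\Omega(n\kappa)$ bits to each share. An explicit polynomial-time scheme is designed which adds $O(\kappa+\log k+(1+\kappa/k)\log(m'+\kappa))$ bits to a Shamir share of $m'$ bits. This is optimal up to a constant factor when $\kappa\ge\log(km')$ and $k\ge\log(m'+\kappa)$. Reconstruction takes $O(\log k)$ rounds, or one round if the cheaters are not rushing. Two rounds are shown to be insufficient, as they force an overhead of $\lceil t/(k-2t)\rceil(\kappa-3)$ bits. Lastly, the scheme is adapted to a dishonest majority, where the optimal overhead is determined up to logarithmic factors.

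## I. Introduction

Cheater-identifiable secret sharing asks for a threshold scheme in which every party who submits a forged share is exposed during reconstruction. The problem goes back to McEliece and Sarwate [1], who observed that Shamir's scheme [2] corrects $t$ forged shares when $k+2t$ parties are present. If only $k$ parties are present, a forged Shamir share is consistent with all the others, and the shares must be lengthened. The cheaters may also be *rushing*, meaning that in each round they hear the honest parties before speaking. The number of added bits per share, or *overhead*, will be our measure of efficiency.

Rabin and Ben-Or [3] authenticated each share separately to every other party. For $t<k/3$ non-rushing cheaters, the overhead was reduced to $O(t\kappa)$ in [4] and to about $\kappa$ by Obana [5]. For $t<k/2$, which is the limit for a public verdict, Obana obtained overhead $O(\kappa+t+\log n)$ with exponential decoding time, and left efficient schemes open. Polynomial-time schemes at this resilience, also against rushing cheaters, were given in [6]–[8]. All of them have overhead $\Omega(n\kappa)$. The same holds for the schemes in [9], [10], which let each party reach its own verdict when most parties cheat.

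For the related problem of robust secret sharing, the factor $n$ was removed in a series of works [11]–[14], and two rounds suffice against rushing adversaries [14]. There, all $n=2t+1$ parties are present and the honest ones alone determine the secret. In our setting the honest participants may know nothing about the secret, and they may be a small subset of the parties, unknown to the dealer.

*Main Contributions:* We construct a polynomial-time scheme for $t<k/2$ rushing cheaters with overhead

$$O\big(\kappa+\log k+(1+\kappa/k)\log(m'+\kappa)\big),$$

where $m'$ is the length of a Shamir share (Theorem 1). This removes the factor $n$ from [6]–[8], [10]. For non-rushing cheaters it needs one round, and gives an efficient scheme at the resilience considered by Obana. We prove that two-round reconstruction against rushing cheaters requires overhead $\Omega(\kappa t/(k-2t))$ (Theorem 2), so the additional rounds cannot all be avoided. Finally, for individual verdicts and any $t<k$, we show that the optimal overhead is $\kappa k/(k-t)$ up to logarithmic factors (Theorem 3).

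The construction borrows several ideas. Short tags whose failures are handled collectively appear in [11], random verification graphs in [12], and the release of keys over several rounds in [13]. One-bit tags under keys drawn from a pool were used for multicast authentication in [15], and trees of committees for leader election in [16]. The lower bounds use the hypothesis-testing view of authentication [17], with a chain rule of the kind used for multi-receiver authentication [18].

## II. System Model

### A. Basic Definitions

Logarithms are binary, and $1\le t<k\le n$. A dealer maps a secret $s\in\{0,1\}^m$ to shares $V_1,\dots,V_n$. Any $k-1$ shares have a distribution that does not depend on $s$. Each $V_i$ contains a designated part $s_i$, its *payload*, and any $k$ payloads determine $s$.

An unbounded adversary corrupts a set $A$ of at most $t$ parties. It may choose them one at a time, seeing each share. It then chooses a set $P$ of at least $k$ participants, and reconstruction begins. No further corruptions take place.

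In each round every participant sends a message to an honest *combiner*, who holds no secret information. An honest message is a function of the sender's share and of the earlier messages. A rushing adversary sees all honest messages up to and including the current round before choosing its own. In one-round reconstruction, a non-rushing adversary sees only the corrupted shares.

Let $F\subseteq A$ be the set of participants whose submitted payload is missing or incorrect. A list $L\subseteq P$ is *correct* if

$$F\subseteq L\subseteq A .$$

The combiner outputs a list $L$, and interpolates the secret from the remaining payloads if $|P\setminus L|\ge k$. The scheme achieves *public identification* if $L$ is correct with probability at least $1-2^{-\kappa}$, for every secret and every adversary.

In *individual identification* there is no combiner. Messages are sent to the other participants, and a cheater may send different messages to different receivers. With probability at least $1-2^{-\kappa}$, every honest participant must output a list that is correct for the payloads it received.

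### B. Almost Independent Hash Functions

We use the following standard family [19], [20], and include the proof for completeness.

**Lemma 1.** For all $\mu,Q\ge1$ there is an efficiently computable family $\mathcal H_Q$ of functions $h_K:\mathbb F_{2^\mu}\setminus\{0\}\to\{0,1\}$, with keys of $O(Q+\log\mu)$ bits, such that the following holds. Suppose an algorithm has oracle access to $r$ functions with independent uniform keys, and queries each adaptively on at most $Q$ points. Then the probability that it accepts is at most $(65/64)^r$ times the probability that it accepts with truly random functions.

*Proof.* Let $\omega=Q+\lceil\log(\mu Q)\rceil+6$ and $K=(\alpha,\beta)\in\mathbb F_{2^\omega}^2$. Write $(x,x^2,\dots,x^Q)$ as $\mu Q$ bits, and take these as the coefficients of $p_x\in\mathbb F_2[z]$. Let $h_K(x)$ be the binary inner product of $\beta$ and $p_x(\alpha)$.

For $q\le Q$ distinct nonzero points, the polynomials $p_x$ are linearly independent, by the Vandermonde determinant. A nonempty sum of them therefore vanishes at $\alpha$ with probability at most $\mu Q2^{-\omega}\le2^{-Q-6}$. Otherwise the corresponding sum of hash values is uniform. By Fourier inversion, any prescribed $q$ values occur with probability at most $2^{-q}+2^{-Q-6}\le(65/64)2^{-q}$. Now fix the algorithm's coins, multiply over the keys, and sum over accepting transcripts. ∎

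Tuples are encoded injectively as nonzero field elements. For a parameter $c$ we write $H_K(x)=(h_K(x,1),\dots,h_K(x,c))$.

### C. Payloads from Reed–Solomon Codes

Our payloads are Shamir shares over $\mathbb F_{2^{m'}}$, where $m'=\max\{m,\lceil\log(n+1)\rceil\}$. If $|P|\ge k+2t$, the participants send only their payloads, and Reed–Solomon decoding finds $F$ exactly [1]. In the construction we may therefore assume $|P|<3k$.

**NOMENCLATURE**

| Symbol | Meaning |
|---|---|
| $n,\ k,\ t$ | Number of parties, threshold, number of cheaters |
| $\lambda$ | $\kappa+\lceil\log k\rceil$ |
| $\gamma$ | $(k-t)/k$ |
| $b,\ \ell,\ B$ | Branching, depth and number of leaves of each tree |
| $N,\ d$ | Number of committees, roles per committee |
| $a$ | Roles per party |
| $\theta$ | Number of objections that cause rejection |
| $c$ | Length of a personal check |

## III. A Scheme for Rushing Cheaters

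### A. A Simple Example

The following small case illustrates the main idea. Key lengths are ignored until the general description.

**Example 1.** Let $n=k=2t+1$. Each party $j$ holds a key $K_j$. Party $i$ holds its payload and the $k$ one-bit tags $h_{K_j}(i,s_i)$. Each party $v$ also holds a private 8-bit check on every key $K_j$, masked by a pad held by $j$. Payloads and tags are sent in round 1, keys and pads in round 2, and checks in round 3.

Consider the verdict of an honest party $v$. It first discards the keys that fail its checks. A false key survives with probability about $2^{-8}$, so fewer than $k/8$ survive, except with probability $2^{-\Omega(k)}$. It then rejects a payload if at least $k/8$ surviving keys disagree with its tags.

An honest payload is contradicted only by false keys, so it is kept. A forged payload is contradicted by about half of the $t+1$ honest keys, so it is rejected except with probability $2^{-\Omega(k)}$. The combiner computes every party's verdict and takes the majority.

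Here $O(k)$ bits of tags, pads and checks give error $2^{-\Omega(k)}$, whereas separate authentication to each party would use order $k^2$ bits. When $k$ is much larger than $\kappa$, we use many committees of $O(\lambda)$ keys in place of the single set of $k$ keys. Each party checks one committee, and committees check each other along paths that reach every payload.

### B. The General Scheme

*Parameters.* Fix $b\ge2$, $\ell\ge0$ and a sufficiently large absolute constant $C_0$, and put $B=b^\ell$. We call $\ell$ *admissible* if $\ell=0$ or $k/B\ge C_0\lambda/\gamma$. For admissible $\ell$, let

$$\nu=\lceil k/B\rceil,\quad a=\Big\lceil\frac{C_0\lambda}{\gamma\nu}\Big\rceil,\quad \Lambda=a\nu,\quad d=16\Lambda,\quad \theta=\Big\lfloor\frac{\gamma\Lambda}{128}\Big\rfloor .$$

Then $a\le C_0\lambda+1$, with $a=1$ whenever $\ell\ge1$, and

$$\theta\ge\gamma\Lambda/256\ge C_0\lambda/256. \tag{1}$$

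A further parameter $\Phi\ge\Lambda$ will be chosen later. Put $c=\lceil\log(2e\Phi/\theta)\rceil$ and $Q=17(b+c)\nu$.

*Committees.* Take two complete $b$-ary trees of depth $\ell$ and identify their roots. Direct the first tree towards the root and the second away from it. The $B$ leaves of the first are *entries*, and the $B$ leaves of the second are *exits*. Every entry has a unique directed path to every exit. If $\ell=0$, there is a single node, which is both an entry and an exit.

The $N$ nodes are called *committees*, and $B\le N\le4B$. Each committee consists of $d$ *roles*. An edge $U\to W$ means that $U$ checks $W$.

*Sharing.* The dealer chooses an independent key $K_u$ of $\mathcal H_Q$ for every role $u$. For each role of an entry it also chooses a mask key $\pi_u$ of $\mathcal H_Q$.

Party $i$ gets an independent *label*, consisting of a uniform exit $X_i$, a uniform entry $Y_i$, and $a$ independent uniform draws from the $Nd$ roles. Several parties may draw the same role. The share $V_i$ has three parts.

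1. The *payload message*: $s_i$, $X_i$, and the tags $h_{K_u}(i,s_i)$ for $u\in X_i$.
2. A *claim* for each drawn role $w\in W$: the pair $(w,K_w)$ and an attachment. If $W$ is an entry, the attachment is $\pi_w$. Otherwise it is the list of tags $h_{K_u}(w,K_w)$, for all $u\in U$ and all $U\to W$.
3. The *ballot*: $Y_i$, an independent personal key $z_i$ of $\mathcal H_{2c\theta}$, and the checks
$$\sigma_{i,u}=H_{z_i}(u,K_u)\oplus H_{\pi_u}(i),\qquad u\in Y_i .$$

Each share is a function of its own payload and of randomness independent of the Shamir sharing. Hence any $k-1$ shares are perfectly private.

*Schedule.* Payload messages are sent in round 1, and claims for exits in round 2. For each edge $U\to W$, claims for $U$ are sent one round after claims for $W$. Claims for entries are thus sent in round $2\ell+2$, and ballots in round $2\ell+3$.

Messages that are malformed or out of schedule are ignored, as are claims beyond a party's first $a$. A claim or a pair $(w,K')$ is *false* if $K'\ne K_w$. A payload message is false if its payload is incorrect.

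*Verdicts.* Given the ballot of party $v$, we build a set $T_U$ of accepted pairs for each committee $U$ reachable from $Y_v$.

For $U=Y_v$, a pair $(u,K')$ with $u\in U$ is accepted if some claim for it has an attachment $\pi'$ satisfying

$$\sigma_{v,u}=H_{z_v}(u,K')\oplus H_{\pi'}(v). \tag{2}$$

Suppose $T_U$ is known. The messages *checked by* $U$ are the claims for committees $W$ with $U\to W$ and, if $U$ is an exit, the payload messages naming $U$. Such a message has a content $x$, of the form $(w,K')$ or $(i,s_i')$, and a tag $\tau_u$ for each $u\in U$.

A pair $(u,K'')\in T_U$ *objects* to the message if $h_{K''}(x)\ne\tau_u$. The message is accepted if fewer than $\theta$ pairs object. The contents of the accepted claims for $W$ form $T_W$.

The verdict $L_v$ is the set of participants with no accepted payload message.

### C. The Error Probability

The label of party $i$ affects no share other than $V_i$, so it may be drawn when $i$ is first corrupted or called to participate. We may therefore draw $t$ *corrupt labels* and $3k$ *honest labels* in advance. They are handed out in order, to the corrupted parties and to the honest participants respectively. At least $k-t$ honest labels are used.

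Call a role *good* if it is drawn by one of the first $k-t$ honest labels and by no corrupt label. Call the labels *regular* if the following hold.

- (R1) Each entry and each exit is named by at most $8\nu$ labels.
- (R2) Each committee receives at most $8\Lambda$ draws.
- (R3) Each committee has at least $4\theta$ good roles.

**Lemma 2.** The labels are regular except with probability $16ke^{-\theta}$.

*Proof.* There are at most $4k$ labels, so (R1) and (R2) always hold when $\ell=0$. When $\ell\ge1$ we have $\nu=\Lambda\ge\theta$, and each count in (R1) and (R2) has mean at most $4\nu$. By the Chernoff bound it exceeds $8\nu$ with probability at most $e^{-\theta}$.

For (R3), fix a committee. Expose the corrupt draws, and then the $a(k-t)$ draws of the first $k-t$ honest labels. As long as the committee has received at most $8\Lambda=d/2$ draws, the next draw hits a new role in it with probability at least $1/(2N)$. Each honest hit of this kind gives a good role.

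The probability that the committee satisfies (R2) and violates (R3) is therefore at most the probability that a $\mathrm{Bin}(a(k-t),1/(2N))$ variable is below $4\theta$. Its mean is at least $a\gamma k/(8B)\ge\gamma\Lambda/16\ge8\theta$, so this probability is at most $e^{-\theta}$. There are at most $4N\le16k$ events in total. ∎

For the rest of this subsection we condition on regular labels, and fix $4\theta$ good roles in each committee. We also fix one honest label, and let $v$ be the participant who receives it, if there is one. Submitted messages are those delivered to whoever computes $L_v$.

**Lemma 3.** The probability that $Y_v$ receives at most $\Phi$ claims and $T_{Y_v}$ contains at least $\theta$ false pairs is at most $2\cdot2^{-\theta}$.

*Proof.* The key $z_v$ affects only the ballot of $v$, so it is independent of all claims and of all role and mask keys. Condition on these, and suppose there are at most $\Phi$ claims for $Y_v$. By (2), a false claim $(u,K',\pi')$ passes exactly when

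$$H_{z_v}(u,K')\oplus H_{z_v}(u,K_u)=H_{\pi'}(v)\oplus H_{\pi_u}(v).$$

Take $\theta$ claims with distinct false pairs. Each equation involves a pair $(u,K')$ that occurs in no other equation. For a truly random function, all of them therefore hold with probability $2^{-c\theta}$. They involve at most $2c\theta$ hash values, so Lemma 1 bounds the actual probability by $2\cdot2^{-c\theta}$. Finally, $\binom{\Phi}{\theta}2^{-c\theta}\le(e\Phi2^{-c}/\theta)^\theta\le2^{-\theta}$. ∎

**Lemma 4.** Except with probability $8k^2a\,e^{-3\theta/8}$, the following holds for every committee $U$. Every false message checked by $U$ draws objections from at least $\theta$ of the pairs $(u,K_u)$, where $u$ ranges over the fixed good roles of $U$.

*Proof.* Fix $U$, a corrupt label, and one of the at most $a+1$ payload messages and claims sent by its holder. Let $G$ be the set of fixed good roles of $U$. Let $\mathcal E$ be the event that this message is false, is checked by $U$, and draws fewer than $\theta$ objections from $G$.

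Any message checked by $U$ is sent before the round of $U$. No corrupted party holds a role in $G$, so no claim dealt for these roles has yet been seen. In particular, the tags on their keys have not been seen. The adversary's view then depends on $K_u$ and $\pi_u$, for $u\in G$, only through tags computed with $K_u$ and through the checks $\sigma_{j,u}$ of corrupted parties $j$.

First suppose that $U$ is an entry. By (R1), the experiment deciding $\mathcal E$ evaluates each $h_{\pi_u}$ on at most $8c\nu\le Q$ points. Replace these functions, for $u\in G$, by truly random ones. By Lemma 1 this costs a factor of at most $(65/64)^{4\theta}$. The checks $\sigma_{j,u}$ are now independent uniform strings, and can be generated without $K_u$. If $U$ is not an entry, there are no such checks.

The experiment now uses each $K_u$, $u\in G$, only as an oracle. If $U$ is an exit, it tags at most $8\nu$ payloads. Otherwise $a=1$, and it tags at most $bd=16b\nu$ pairs. One more query decides whether $u$ objects, so there are at most $Q$ queries. Replace these functions by truly random ones as well, at the cost of another factor $(65/64)^{4\theta}$.

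The dealer tags only true contents, so the last query is at a new point. The $4\theta$ roles thus object independently, each with probability $1/2$. By Hoeffding's inequality, fewer than $\theta$ object with probability at most $e^{-\theta/2}$. Hence

$$\Pr[\mathcal E]\le(65/64)^{8\theta}e^{-\theta/2}\le e^{-3\theta/8}.$$

There are at most $Nt(a+1)\le8k^2a$ choices to sum over. ∎

**Proposition 1.** With probability at least $1-2^{-\kappa}$, the labels are regular and $L_v$ is correct for every honest participant $v$ whose entry receives at most $\Phi$ claims.

*Proof.* Exclude the bad event of Lemma 2, and those of Lemmas 3 and 4 for each of the $3k$ honest labels. Their total probability is at most $46k^3a\,2^{-\theta/2}$. By (1) and $a\le C_0\lambda+1$, this is at most $2^{-\kappa}$ when $C_0$ is large.

Fix $v$ as in the statement. We show, along the paths from $Y_v$, that each $T_U$ contains all honestly claimed pairs for $U$ and fewer than $\theta$ false pairs. For $U=Y_v$ this follows from (2) and Lemma 3.

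Suppose it holds for $U$. An honest message checked by $U$ can draw objections only from false pairs, so it is accepted. The set $T_U$ contains the true pairs of all good roles, so by Lemma 4 every false message checked by $U$ is rejected. This proves the statement for each $W$ with $U\to W$.

At the exits, the same argument shows that all honest payloads are accepted and all false ones are rejected. ∎

### D. The Public Verdict and the Share Size

Let $t<k/2$ and choose $\Phi=24\Lambda$. Then $c=O(1)$ by (1). The cheaters can still exceed the limit $\Phi$ at some entries, and honest parties using those entries may reach wrong verdicts. We make the cheaters pay for this with their own votes.

Call an entry *flooded* if it receives more than $\Phi$ claims. The combiner discards the ballot of every party who claimed a role in a flooded entry, and every ballot that names a flooded entry. It computes $L_v$ for the remaining ballots, and outputs the set $L$ of parties appearing in more than half of these verdicts.

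Assume the event of Proposition 1. If $\ell=0$, there are at most $3ka=3\Lambda$ claims, and nothing is flooded.

If $\ell\ge1$, then $a=1$ and $\Lambda=\nu$. By (R2), a flooded entry has at most $8\nu$ honest claimants, and so more than $16\nu$ corrupt ones. Different entries have disjoint sets of claimants. By (R1) and (R2), each flooded entry causes at most $16\nu$ honest ballots to be discarded. Thus at least as many corrupt parties as honest ones lose their vote.

The honest participants were a strict majority, so they remain one. Each of their remaining verdicts is correct, and hence $L$ is correct.

It remains to count bits, which we do for general $c$. A share contains $O((b+c)\Lambda)$ bits of tags and checks, since tags in claims occur only when $a=1$. It also contains a label, at most $2a$ keys of $O(Q+\log\mu)$ bits, and one key of $O(c\theta+\log\mu)$ bits.

All hash inputs fit in $\mu=O(m'+(b+c)\Lambda)$ bits. Using $\Lambda=a\nu$ and $a=O(\kappa+m')$, the share length is

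$$m'+O\big((b+c)\Lambda+a\log(m'+\kappa)\big). \tag{3}$$

For the largest admissible $\ell$ we have $\Lambda=O(b\lambda/\gamma)$. For $\ell=0$ we have $\Lambda=O(k+\lambda/\gamma)$. When $t<k/2$, also $a=O(1+\kappa/k)$. All algorithms run in time polynomial in $n$, $m$ and $\kappa$, and we have proved the following.

**Theorem 1.** Let $t<k/2$ and $2\le b\le k$. There is a polynomial-time scheme with public identification of $t$ rushing cheaters, using at most $2\lfloor\log_bk\rfloor+3$ rounds, with shares of

$$m'+O\big(b^2(\kappa+\log k)+(1+\kappa/k)\log(m'+\kappa)\big)$$

bits. There is also a three-round scheme with shares of $m'+O(k+\kappa+(1+\kappa/k)\log(m'+\kappa))$ bits. Against non-rushing cheaters, both schemes need only one round.

The last assertion holds because a non-rushing adversary is a rushing adversary that ignores the honest messages. Taking $b=2$ gives the bound in the introduction.

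## IV. Lower Bounds

### A. Two Lemmas

Consider any scheme in the model of Section II-A. Fix a set $P$ of exactly $k$ participants and a party $i\in P$, and let the secret $S$ be uniform. Write $V_{-i}$ for the shares of $P\setminus\{i\}$, and let $\Delta$ be the length of $V_i$ minus $m$. Privacy and reconstruction give $H(V_i\mid V_{-i})\ge H(S\mid V_{-i})=m$, so

$$I(V_i;V_{-i})\le\Delta. \tag{4}$$

**Lemma 5.** Let $1\le g\le k-t$, and let $M_{-i}$ be any function of $V_{-i}$. There are disjoint sets $D,J\subseteq P\setminus\{i\}$ with $|D|\le t-1$ and $|J|=g$ such that

$$I(V_i;V_J\mid V_D,M_{-i})\le\Delta/\lceil t/g\rceil .$$

*Proof.* Put $r=\lceil t/g\rceil$. Since $rg\le t-1+g\le k-1$, we can choose disjoint sets $J_1,\dots,J_r\subseteq P\setminus\{i\}$ of size $g$. Let $D_j=J_1\cup\dots\cup J_{j-1}$, so that $|D_j|\le t-1$. By the chain rule and (4),

$$\sum_{j=1}^r I(V_i;V_{J_j}\mid V_{D_j},M_{-i})\le I(V_i;V_{-i}\mid M_{-i})\le I(V_i;V_{-i})\le\Delta .$$

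Take the smallest term. ∎

**Lemma 6.** Let $\kappa\ge3$ and $\varepsilon=2^{-\kappa}$. If an event has probability at least $1-\varepsilon$ under $p$ and at most $2\varepsilon$ under $q$, then $\mathrm{KL}(p\|q)\ge\kappa-3$.

*Proof.* By data processing, $\mathrm{KL}(p\|q)\ge(1-\varepsilon)\log\frac1{2\varepsilon}-1\ge\kappa-3$. ∎

### B. The Cost of Two Rounds

**Theorem 2.** Let $t<k/2$ and $\kappa\ge3$. In a scheme with public identification, every share has at least $m+\kappa-3$ bits. If reconstruction takes two rounds and the cheaters are rushing, every share has at least

$$m+\Big\lceil\frac{t}{k-2t}\Big\rceil(\kappa-3)$$

bits.

The first bound is of the type proved in [4]. We derive it here to cover several rounds and two-sided error.

*Proof.* We begin with an observation. Suppose an adversary corrupting $A$ produces a transcript using only $V_{-i}$ and fresh randomness. By privacy, the transcript has the same distribution for every secret. If $L$ is correct and $L\cap A=\emptyset$, then $L=\emptyset$ and the combiner outputs the true secret. Applying this to two different secrets gives

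$$\Pr[L\cap A=\emptyset]\le2\varepsilon. \tag{5}$$

For the first bound, let $A=\{i\}$, and let party $i$ follow the protocol with an independent sample of $V_i$. Then (5) applies, whereas in an honest run $i\notin L$ with probability at least $1-\varepsilon$. The divergence between the two runs is at most $I(V_i;V_{-i})$. Lemma 6 and (4) give $\Delta\ge\kappa-3$.

For the second bound, let $M=(M_j)_{j\in P}$ and $Z=(Z_j)_{j\in P}$ be the messages of the two rounds, and let $p$ denote the distribution of an honest run. Apply Lemma 5 with $g=k-2t$, taking for $M_{-i}$ the first-round messages of $P\setminus\{i\}$. Partition $P=A\cup J\cup R$, with $|A|=|R|=t$ and $D\cup\{i\}\subseteq A$. We compare two attacks.

*Attack 1 corrupts $A$.* In round 1, the adversary waits for the honest messages. It sends the true messages for $A\setminus\{i\}$, and for party $i$ a sample from $p(M_i\mid M_{-i},V_D)$. In round 2, it waits for $Z_J$ and sends a sample from $p(Z_A\mid M,Z_J)$. Conditional distributions on null events are chosen arbitrarily.

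Call the resulting distribution $q$. The transcript has law

$$q(M,Z_J)\;q(Z_R\mid M,Z_J)\;p(Z_A\mid M,Z_J).$$

The share $V_i$ is never used, so (5) applies.

*Attack 2 corrupts $R$.* The adversary is honest in round 1. In round 2, it waits for $Z_J$ and sends a sample from $q(Z_R\mid M,Z_J)$. The transcript has law

$$p(M,Z_J)\;q(Z_R\mid M,Z_J)\;p(Z_A\mid M,Z_J).$$

The parties in $A$ are now honest, so $L\cap A=\emptyset$ with probability at least $1-\varepsilon$.

The two laws differ only in their first factor. In both attacks, $Z_J$ is the same function of $(M,V_J)$. Lemma 6 and data processing therefore give

$$\begin{aligned}\kappa-3&\le\mathrm{KL}\big(p(M,V_D,V_J)\,\|\,q(M,V_D,V_J)\big)\\&=I(M_i;V_J\mid V_D,M_{-i})\le I(V_i;V_J\mid V_D,M_{-i})\le\Delta/\lceil t/g\rceil .\end{aligned}$$

∎

## V. Comparison with Previous Schemes and a Dishonest-Majority Variant

### A. Comparison with Other Work on Cheater Identification

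The table lists schemes with public identification for all $t<k/2$. For simplicity it assumes $\kappa\ge\log(nm')$, $k\ge\log(m'+\kappa)$ and $m=O(\kappa)$.

| Scheme | Rushing | Rounds | Decoding time | Overhead |
|---|---|---|---|---|
| [5] | no | 1 | exponential | $O(\kappa+t)$ |
| [7], [8], [10] | yes | 2 | polynomial | $\Theta(n\kappa)$ |
| Theorem 1 | no | 1 | polynomial | $O(\kappa)$ |
| Theorem 1 | yes | 3 | polynomial | $O(\kappa+k)$ |
| Theorem 1 | yes | $O(\log k)$ | polynomial | $O(\kappa)$ |

By Theorem 2, the two entries $O(\kappa)$ are optimal up to a constant factor.

For $k=2t+1$ and $n=O(k)$, Theorem 2 also shows that the known two-round schemes have optimal order among two-round schemes. A third round lowers the overhead from $\Theta(k\kappa)$ to $O(k+\kappa)$. This separates cheater identification from robust secret sharing, where two rounds allow overhead $\kappa$ times a polylogarithmic factor [14].

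Our scheme may accuse an honest party, with probability at most $2^{-\kappa}$, whereas some earlier schemes never do. We have not optimized the constants, and the improvement is asymptotic.

### B. A Dishonest-Majority Variant

When $t\ge k/2$ there is no honest majority to take, but each honest party can still use its own verdict. The schemes of [9], [10] provide individual verdicts with overhead $\Omega(n\kappa)$. We show that the relevant quantity is the inverse of the fraction of honest participants.

**Theorem 3.** Let $1\le t<k$. There is a polynomial-time scheme with individual identification of $t$ rushing cheaters, using $O(\log k)$ rounds, with shares of

$$m'+O\Big(\frac{k}{k-t}\,(\kappa+\log k)\log(k+m'+\kappa)\Big)$$

bits. Conversely, for $\kappa\ge3$, every scheme with individual identification has shares of at least $m+\lceil t/(k-t)\rceil(\kappa-3)$ bits. This holds for any number of rounds, even against non-rushing cheaters.

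*Proof.* Use the scheme of Section III-B with $b=2$, the largest admissible $\ell$, and $\Phi=3ka$. Ballots are not sent, and each party $v$ outputs $L_v$. No entry can receive more than $\Phi$ claims, so Proposition 1 covers every honest participant. Its proof treats each $v$ separately, and so allows the cheaters to send different messages to different parties.

By (1), $\Phi/\theta\le768k^2$, so $c=O(\log k)$. Since $a\le\Lambda=O(\lambda/\gamma)$, the share size follows from (3).

For the converse, apply Lemma 5 with $g=k-t$ and $M_{-i}$ constant. Fix $v\in J$, and let $A=P\setminus J$.

In a first run, the parties in $A\setminus\{i\}$ are corrupted and silent, and $i$ is honest. Then $i\notin L_v$ with probability at least $1-\varepsilon$.

In a second run, all of $A$ is corrupted and $A\setminus\{i\}$ is again silent. Party $i$ follows the protocol with a sample from the distribution of $V_i$ given $V_D$. This run is generated from $V_{-i}$ and fresh randomness. By privacy, we can couple the sharings of two different secrets so that $V_{-i}$ and the whole run coincide.

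The two true payloads of $i$ then differ, because $k$ payloads determine the secret. The payload submitted to $v$ is therefore incorrect for at least one of the two secrets. Hence $i\notin L_v$ with probability at most $2\varepsilon$.

In both runs, the view of $v$ is the same function of $V_J$ and of the share used by $i$. The divergence between the views is thus at most $I(V_i;V_J\mid V_D)$. Lemmas 5 and 6 give $\Delta\ge\lceil t/(k-t)\rceil(\kappa-3)$. ∎

### C. Conjectures

Taking $b$ to be a small power of $k$ in Theorem 1 gives constantly many rounds, at the price of a factor $k^\delta$ for any fixed $\delta>0$. We expect that this factor, and the logarithmic gap in Theorem 3, can be removed. We have not proved either statement.

**Conjecture 1.** The overhead of Theorem 1 with $b=2$ is achievable against rushing cheaters in a constant number of rounds.

**Conjecture 2.** For $\kappa\ge\log(nm')$, the optimal overhead of individual identification is $\Theta(\kappa k/(k-t))$.

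## VI. Conclusion

A threshold scheme was given which publicly identifies any $t<k/2$ rushing cheaters in polynomial time. Its overhead is $O(\kappa)$, and hence of optimal order, whenever $\kappa\ge\log(km')$ and $k\ge\log(m'+\kappa)$. The keys are released committee by committee, so that a short personal check suffices to verify every payload. At maximal resilience, two-round reconstruction was shown to need overhead $\Omega(k\kappa)$. With individual verdicts, the same construction tolerates a dishonest majority and is optimal up to logarithmic factors.
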